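# Listing the maximal safe walks of a flow in optimal time

Claude

*Autonomous unpublished manuscript*

## Abstract

A walk is *safe* for a flow if it occurs in every decomposition of that flow. Khan et al. list the K maximal safe paths of a flow DAG with n vertices and m edges in O(mn) time. Khan and Tomescu improved this to O(m + K log n), using a constant-size record per path.

We obtain the optimal time O(m + K) for polynomially bounded integer flows, with constant delay and O(m) space. The algorithm also handles graphs with cycles and any safety threshold. Two lower bounds explain the hypotheses. Algorithms that only add and compare flow values cannot achieve O(m + K). For arbitrary word-size values, expected time O(m + K) is achievable if and only if integers can be sorted in expected linear time.

## 1. Introduction

### Setting

A *flow graph* is a directed multigraph with n vertices, m ≥ 2 edges and no isolated vertex, together with values f : E → {1, …, F}. A *source* has no incoming edge and a *sink* has no outgoing edge. Every other vertex v satisfies f_in(v) = f_out(v) =: φ(v).

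A *decomposition* 𝒟 is a finite family of positively weighted walks, each either source-to-sink or closed, whose weighted edge counts sum to f. For a walk W with at least one edge, let μ_𝒟(W) be the total weight of the positions in 𝒟 at which an occurrence of W starts. Closed walks are read cyclically, and an occurrence may wrap around any number of times.

For an integer τ ≥ 1, a walk W is *τ-safe* if μ_𝒟(W) ≥ τ for every 𝒟. It is *maximal* if no longer τ-safe walk contains it. On DAGs these are the definitions of [1]. By Lemma 1 below, being safe is the same as being 1-safe. We write K for the number of maximal τ-safe walks.

Each walk is reported as a *record* of O(1) words. A record holds the two end vertices, the guaranteed weight, and a triple (e, i, j) that specifies the walk (Section 3). Any requested edge of the walk can be recovered from the record in constant time.

We use the word RAM with multiplication and division and word length ω ≥ log₂(mF). Words longer by a constant factor can be simulated at constant cost, so numbers of size (mF)^{O(1)} count as single words.

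### Previous results

- Khan, Kortelainen, Cáceres, Williams and Tomescu [1] characterized safety in DAGs by *excess flow*. They listed all maximal safe paths in O(mn) time.
- Khan and Tomescu [2] gave algorithms for DAGs that are linear in input plus output size for two longer output formats. Both formats can have size Θ(m²) when K = O(m). They also introduced constant-size records and computed them in **O(m + K log n)** time. This is the best published bound I know of, and it is the one used in the later study [3]. It leaves open whether the logarithm can be removed.
- Sena et al. [4] extended the excess characterization to decompositions into closed walks. They gave an **O(mn)** algorithm for graphs with cycles.

For polynomially bounded flows, replacing the binary searches of [2] by a weighted ancestor structure would reduce log n to log log n. That substitution can go no further, since online weighted ancestor queries need Ω(log log n) time in near-linear space [6, Appendix A].

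### New results

**Theorem 1.** For every flow graph, with or without cycles, and every τ, the records of the maximal τ-safe walks can be listed without repetition, in O(m) working space, within the following bounds.

(a) If F ≤ m^{O(1)}, the time is **O(m + K)**, deterministically. More strongly, O(m) preprocessing gives O(1) worst-case delay between records.

(b) For arbitrary F, the time is O(m + K log log m) deterministically, or O(m + K√(log log m)) in expectation.

The algorithms of [1, 2] only add, subtract and compare flow values, so they also accept real values. Ours uses the binary representation of the values. Some such departure is necessary.

**Theorem 2.** Consider a deterministic algorithm that accesses flow values only by addition, subtraction and comparison, and outputs one item per maximal safe path, in any format. It needs Ω(m log m) comparisons on some DAGs with K = O(m) and F = O(m²).

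Removing the bound on F from Theorem 1(a) would solve a long-standing open problem on integer sorting (see [12] for its status).

**Theorem 3.** For zero-error algorithms that work for all word lengths, the following are equivalent.

1. N words can be sorted in expected O(N) time.
2. The records of the maximal τ-safe walks of any flow graph can be listed in expected O(m + K) time.
3. The pairs of end vertices of the maximal safe paths of any flow DAG can be listed in expected O(m + K) time.

### Method

As in [2], we describe a safe walk by a central edge extended along heaviest edges. The maximal extensions of one edge are the corners of a monotone staircase. Following a staircase from corner to corner produces a long sequence of dependent searches.

We instead find all corners of all staircases with O(K) searches whose dependency depth is O(log n). These searches can be answered in batches, using a theorem of Ganardi and Gawrychowski [5], who used such batches for compressed pattern matching.

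## 2. Excess

For W = e₁…e_k, let v_i be the head of e_i, and define

$$\mathrm{ex}(W)=\sum_{i=1}^{k}f(e_i)-\sum_{i=1}^{k-1}\varphi(v_i).$$

Equivalently, ex(W) is f(e₁) minus the flow on the other outgoing edges at each internal position. It is also f(e_k) minus the flow on the other incoming edges at each internal position.

The next lemma is the characterization of [1, 4]. We prove it under our conventions.

**Lemma 1.** min_𝒟 μ_𝒟(W) = max(0, ex(W)).

*Proof.* Put ℓ_i = φ(v_i) − f(e_{i+1}) ≥ 0, so that ex(W) = f(e₁) − Σℓ_i.

In any decomposition, μ(e₁) = f(e₁). For i < k, each occurrence of e₁…e_i is followed by an edge leaving v_i. The occurrences followed by an edge other than e_{i+1} have total weight at most ℓ_i. Induction gives μ(W) ≥ ex(W).

To attain the bound, first suppose that v_i = v_j but (e_i, e_{i+1}) ≠ (e_j, e_{j+1}) for some i, j < k. Then W occurs in no simple path or simple cycle. The classical decomposition into simple paths and cycles [11] therefore has μ(W) = 0.

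Otherwise, replace each edge e by unit copies numbered 1, …, f(e). At every vertex other than a source or sink, choose a bijection from incoming to outgoing copies. At v_i, require that copy c of e_i be sent

- to copy c − ℓ_i of e_{i+1}, if c > ℓ_i;
- to a copy of another edge, if c ≤ ℓ_i.

This is possible because f(e_i) − ℓ_i ≤ f(e_{i+1}) and the other outgoing edges have ℓ_i copies in total. Repeated visits to a vertex impose identical requirements.

The bijections define a decomposition with unit weights. In it, W starts at copy c of e₁ exactly when c > Σℓ_i. There are max(0, ex(W)) such copies. ∎

If a connected component is just a directed cycle, all its walks have the same excess, so none is maximal. We delete such components in linear time.

## 3. Structure of maximal safe walks

For each non-source v, fix a heaviest incoming edge λ(v). For each non-sink v, fix a heaviest outgoing edge ρ(v). Break ties arbitrarily, and call the chosen edges *λ-edges* and *ρ-edges*. Set

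$$a(v)=f_{in}(v)-f(\lambda(v)),\qquad b(v)=f_{out}(v)-f(\rho(v)),$$

with a = ∞ at sources and b = ∞ at sinks.

Prepending an edge to a walk that starts at x lowers its excess by at least a(x) ≥ 0, with equality for λ(x). Appending is symmetric. Hence subwalks of τ-safe walks are τ-safe, and a walk W from x to y is maximal τ-safe if and only if

$$0\le \mathrm{ex}(W)-\tau<\min(a(x),b(y)).\tag{1}$$

The next lemma is a version of an observation in [2].

**Lemma 2.** In a walk of positive excess, every edge after a non-λ-edge is a ρ-edge.

*Proof.* Otherwise there is a subwalk U = g…h with at least two edges, where g is not a λ-edge and h is not a ρ-edge. The tail of h has another outgoing edge of value at least f(h), so ex(U) ≤ f(g) − f(h). Symmetrically, ex(U) ≤ f(h) − f(g). Thus ex(U) ≤ 0, a contradiction. ∎

For an edge e = (u, v), obtain W_e(i, j) from e by prepending the available λ-edge i times and appending the available ρ-edge j times. Let A_u(i) be the sum of the i costs a(·) incurred, and B_v(j) the sum of the j costs b(·). A sum is ∞ if the extension does not exist. When the walk exists,

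$$\mathrm{ex}(W_e(i,j))=f(e)-A_u(i)-B_v(j).$$

Every cycle of λ-edges has positive total cost. Otherwise all its vertices would have in-degree one, so no edge would enter the cycle. By conservation no edge would leave it, and it would be a deleted component. The same holds for cycles of ρ-edges. Therefore A_u and B_v are nondecreasing and tend to ∞.

Call a pair of nonnegative integers (i, j) *feasible* for e if

$$A_u(i)+B_v(j)\le f(e)-\tau .$$

A feasible pair is a *corner* if neither (i+1, j) nor (i, j+1) is feasible. By (1), W_e(i, j) is maximal τ-safe exactly when (i, j) is a corner.

An edge is *double* if it is both a λ-edge and a ρ-edge. The double edges form vertex-disjoint paths and cycles, which we call *chains*. A *pivot* is a non-double edge e with f(e) ≥ τ.

If a pivot e is a λ-edge, its head has no incoming double edge and so lies on no cyclic chain. In this case let h(e) < n be the length of the longest walk of double edges starting at its head. This length may be zero.

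**Lemma 3.** The following three lists together contain every maximal τ-safe walk exactly once, and nothing else.

- **(I)** The walks W_e(i, j), where e is a pivot that is not a λ-edge and (i, j) is a corner with i ≤ n − 1.
- **(II)** The walks W_e(i, j), where e is a pivot that is a λ-edge and (i, j) is a corner with j ≤ h(e).
- **(III)** The maximal τ-safe walks consisting only of double edges.

Moreover, there are at most 2K pivots.

*Proof.* Every listed walk is maximal τ-safe. In a walk of (I), position i + 1 holds the first non-λ-edge. A walk of (II) consists only of λ-edges, and position i + 1 holds its last non-ρ-edge. So the lists are disjoint, and in (I) and (II) the walk determines (e, i, j).

Now let W be maximal τ-safe. Suppose it contains a non-λ-edge, and let e be the first one. By Lemma 2, W = W_e(i, j) for a corner (i, j). Being safe, W occurs in a simple path or simple cycle of the classical decomposition. Each edge of W therefore first appears within the first n positions. Thus i ≤ n − 1, and W is in (I).

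Suppose instead that W consists of λ-edges but contains a non-ρ-edge. Let e be the last one. All later edges are double, so W is in (II). In the remaining case W is in (III).

Finally, the feasible set of a pivot is finite and nonempty, so it has a corner. Hence each non-λ pivot is the first non-λ-edge of some maximal τ-safe walk, and there are at most K such pivots. Symmetrically, there are at most K non-ρ pivots. ∎

**Lemma 4.** List (III) can be computed in O(m) time.

*Proof.* We use the two-pointer scan of [1]. Write a chain as e₀, …, e_{ℓ−1}, continued periodically if it is a cycle. Prefix sums, with division in the periodic case, give ex(e_s…e_r) in constant time.

Let r(s) be the largest r ≥ s with ex(e_s…e_r) ≥ τ, or s − 1 if there is none. The only candidate for (III) starting with e_s is e_s…e_{r(s)} = W_{e_s}(0, r(s) − s). When it is nonempty, we test it by (1).

The function r is nondecreasing because safety passes to subwalks. On a path, one scan therefore computes all values in O(ℓ) time.

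On a cycle, r(s + ℓ) = r(s) + ℓ, so the scan takes O(ℓ) time once r(0) is known. Each full turn lowers the excess by the same amount Λ > 0. If f(e₀) < τ, then r(0) = −1. Otherwise we find r(0) by skipping ⌊(f(e₀) − τ)/Λ⌋ turns and taking at most ℓ further steps. The chains have total length at most m. ∎

## 4. Batched searches

We use two published data structures.

**Level ancestors [7].** After linear preprocessing of a rooted forest, the ancestor of a given node at a given depth can be found in constant time.

**Batched weighted ancestors [5, Theorem 2].** Let T be a rooted tree with s nodes. Suppose its node weights are word-size integers in [0, U] that increase strictly away from the root. A query (u, t), with t at most the weight of u, asks for the highest ancestor of u, possibly u itself, of weight at least t. After O(s) preprocessing, any batch of q queries can be answered in O(q + s/ω) time plus one call to sort q integers bounded by U.

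Fix σ ≥ 1 such that any q ≤ m integers of size (mF)^{O(1)} can be sorted in O(σq + √m) time and O(m) space. We may take:

- σ = 1 if F ≤ m^{O(1)}, by radix sort in base ⌈√m⌉;
- σ = O(log log m) deterministically [8];
- σ = O(√(log log m)) in expectation [9].

A *reach query* (u, t), with t ≥ 0, asks for max{i : A_u(i) ≤ t}, or for the analogous quantity for B.

**Lemma 5.** After O(m) preprocessing, and in O(m) space:

(a) any value A_u(i) or B_v(j), and the vertex reached by that extension, can be found in O(1) time;

(b) any batch of q ≤ m reach queries can be answered in O(σq + m/log m) time.

*Proof.* By symmetry it suffices to treat A. Give each non-source v the parent tail(λ(v)), at cost a(v). Each component of this parent graph is either a tree rooted at a source or contains exactly one cycle.

In the second case, choose a vertex c on the cycle and make it a root. Add a new leaf c′, standing for c, with the former parent and cost of c. The path from c′ to c is then one turn of the cycle.

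In the resulting forest, let D(v) be the cost and d(v) ≤ n the number of steps from v to its root. Note that D(c′) > 0.

(a) If i ≤ d(u), one level ancestor query gives the vertex x reached, and A_u(i) = D(u) − D(x). If i > d(u) and the root is a source, the value is ∞. Otherwise, move to the root c, skip ⌊(i − d(u))/d(c′)⌋ full turns, and take the remaining steps from c′ by a level ancestor query.

(b) Suppose the root c of u came from a cycle and t ≥ D(u). Move to c, skip ⌊(t − D(u))/D(c′)⌋ full turns, and continue from c′ with the remaining budget, which is less than D(c′). The skipped steps are added to the answer.

After this reduction, either the root is a source or t < D(u). In both cases the extension stops at the highest ancestor x of u with

$$D(x)\ge t':=\max(0,D(u)-t).$$

Give each node x the weight 2nD(x) + d(x) + 1, and join all roots under a new root of weight 0. These weights increase strictly away from the root and have size (mF)^{O(1)}. Moreover, D(x) ≥ t′ exactly when the weight of x is at least 2nt′ + 1.

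So each reach query becomes one weighted ancestor query in a tree of size O(m). The bound follows from [5], since ω ≥ log₂ m and √m = O(m/log m). ∎

Part (a) also turns a triple (e, i, j) into a full record, and gives access to any edge of its walk, in constant time.

## 5. The algorithm

### Splitting a staircase

Fix a pivot e = (u, v) of type (I). For type (II), exchange the two coordinates throughout. Define

$$J(i)=\max\{j:(i,j)\text{ feasible}\},\qquad I(j)=\max\{i:(i,j)\text{ feasible}\},$$

where the maximum of the empty set is −1.

To evaluate J(i), compute the budget f(e) − τ − A_u(i) by Lemma 5(a). If it is negative, then J(i) = −1. Otherwise one reach query gives J(i). Evaluating I(j) is symmetric.

The function J is nonincreasing and eventually equals −1. For j ≥ 0 we have I(j) = max{i : J(i) ≥ j}. Call i a *drop* if J(i) > J(i+1). The corners are exactly the pairs (i, J(i)) where i is a drop.

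A *task* (e, [α, β]) asks for all corners of e whose first coordinate lies in the nonempty integer interval [α, β]. We process it as follows.

1. Put z = ⌊(α + β)/2⌋ and j = J(z).
2. Put i⁻ = I(j + 1). Put i⁺ = I(j) if j ≥ 0, and i⁺ = ∞ otherwise.
3. If i⁻ ≥ α, output the corner (i⁻, J(i⁻)). If also i⁻ > α, create the task (e, [α, i⁻ − 1]).
4. If i⁺ ≤ β, output the corner (i⁺, j). If also i⁺ < β, create the task (e, [i⁺ + 1, β]).

**Lemma 6.** A task and its descendants output exactly the requested corners, each once. Each task uses at most four reach queries and creates at most as many children as it outputs corners. Each child interval has at most half as many integers as its parent.

*Proof.* By monotonicity, i⁻ < z ≤ i⁺, and J(i) = j exactly when i⁻ < i ≤ i⁺. Hence i⁻ is the last drop before z, or −1 if there is none. Likewise, i⁺ is the first drop at or after z, or ∞ if there is none.

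Every drop in [α, β] is therefore either output directly or lies in exactly one child interval. The children lie in [α, z − 1] and [z + 1, β], which gives the size bound. Correctness follows by induction on the interval size. The two counts can be read off the procedure. ∎

Create one initial task per pivot, with interval [0, n − 1] for type (I) and [0, h(e)] for type (II). The values h(e) are read off the chains in linear time.

By Lemmas 3 and 6, these tasks produce exactly lists (I) and (II). There are at most 2K initial tasks, and every other task is charged to a distinct output. So there are **at most 3K tasks**, each of **depth at most log₂ n**, where initial tasks have depth 0.

### Scheduling

Put p = ⌈m/log₂ m⌉, and keep one list of pending tasks for each depth. In each *round*, remove the p deepest pending tasks, or all of them if fewer than p are pending. Process the removed tasks together, using four successive batches of reach queries. By Lemma 5, a round with q tasks costs O(σq + p).

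**Time.** We use the counting argument behind Brent's scheduling principle [10]. A *full* round, with q = p, costs O(σ) per task. All full rounds together therefore cost O(σK).

The minimum depth of a pending task never decreases. A round that is not full removes all pending tasks, so it either ends the computation or strictly increases this minimum. There are thus at most 1 + log₂ n such rounds. They cost O(σK + p log m) = O(σK + m) in total.

Adding the preprocessing and Lemma 4, the total time is

$$O(m+\sigma K).\tag{2}$$

**Space.** At most m tasks have depth 0. A round that creates a task of depth d ≥ 1 has removed a task of depth d − 1. Since deeper tasks are removed first, it has also removed every pending task of depth d. It creates at most 2p tasks.

Hence at most 2p tasks of each positive depth are ever pending. The working space is O(m + p log n) = O(m).

The three choices of σ in (2) give all the total-time and space bounds of Theorem 1.

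### Constant delay

Let σ = 1. We first show that, for some integer constant C, any contiguous part of the execution that produces t records takes at most C(m + t) steps.

The preprocessing, the chain scan, all non-full rounds, and the at most two rounds cut by the ends of the part cost O(m) together. The remaining rounds cost O(1) per task. Each of their tasks either was among the O(m) tasks pending when the first uncut round began, or was created along with one of the t records. This proves the claim.

Now apply standard output buffering. Send the records to a queue, and first run the algorithm until the queue holds m records or the algorithm ends. This takes O(m) time. Then repeat the following phase: emit one record, and run the algorithm for up to 2C steps, pausing if the queue again holds m records.

Suppose a phase ends with an empty queue while the algorithm is unfinished. Let s ≥ m be the number of records emitted since the queue last held m records. In those s phases the algorithm never paused, so it ran for 2Cs steps. It produced s − m records in that time. The claim gives 2Cs ≤ Cs, a contradiction.

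So the delay is O(1), and the queue uses O(m) space. This completes the proof of Theorem 1. ∎

## 6. Lower bounds

### A common construction

Take integers 0 = x₀ < x₁ < … < x_k and positive integers y₁, …, y_k. Put Y = Σ(y_j + 1) and M = x_k + Y + 1. Define a DAG G(x, y) with the following 5k + 1 edges, where 1 ≤ i, j ≤ k.

| Edge | Flow |
|---|---|
| v_i → v_{i−1} | M − x_i |
| s_i → v_{i−1} | x_i − x_{i−1} |
| v₀ → t₀ | x_k + 1 |
| v₀ → u_j | y_j + 1 |
| u_j → t_j | y_j |
| u_j → t′_j | 1 |

All values are positive. Conservation holds at each u_j, and at each v_i with i < k, where inflow and outflow both equal M − x_i.

The incoming-edge form of the excess gives two facts.

- A path that starts at v_i and ends with an edge g beyond v₀ has excess f(g) − x_i.
- A path that starts at s_i and visits u_j has excess at most y_j + 1 − (M − x_i) < 0.

The maximal safe paths that visit u_j are therefore as follows.

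- Exactly one ends at t_j. It starts at v_i, for the largest i with x_i < y_j.
- Exactly one ends at t′_j. It starts at v₀.
- One ends at u_j if y_j ∈ {x₁, …, x_k}, and none does otherwise. Indeed, the only candidate starts at v_i, for the largest i with x_i ≤ y_j. Its best extension to the right has excess y_j − x_i, so it is maximal exactly when x_i = y_j.

The paths that avoid all u_j lie in a tree directed towards t₀. Two such paths with the same first edge are nested, so at most 2k + 1 of them are maximal. Thus K = O(k).

### Proof of Theorem 2

Fix x_i = 2i and let y range over {1, …, 2k}^k. Then F = O(k²).

The path from v_k to t₀ has excess 1. Each path from s_i to v₀ has excess 2, and its extension to t₀ has excess 2 − Y ≤ 0. These k + 1 paths are maximal safe, and they contain every safe path that avoids all u_j. Consequently,

$$K=3k+1+\#\{j:y_j\text{ is even}\}.\tag{3}$$

The graph is fixed, and all flow values are affine functions of y. On these inputs the algorithm is therefore a ternary decision tree that tests signs of affine functions of y. The inputs reaching a leaf are the integer points of a convex set. The leaf determines the number of items output, and hence K.

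Suppose two distinct vectors y and y′, both with all entries even, reach the same leaf. Let g be the greatest common divisor of the entries of y′ − y. Then y + (y′ − y)/g is an integer point on the segment between them, so it reaches that leaf too. It has an odd entry, because the entries of (y′ − y)/g have greatest common divisor 1. By (3) it has a different value of K, a contradiction.

So the tree has at least k^k leaves, and its depth is at least k log₃ k = Ω(m log m). ∎

### Proof of Theorem 3

Statement 1 implies statement 2 by (2) with σ = 1, since the time analysis does not use the space bound on sorting. Statement 2 implies statement 3 directly.

Assume statement 3. We sort N words by recursive sample sorting. Pad N to a power of two, and make the keys distinct and positive by appending their indices. Then:

1. Choose a uniformly random half of the keys and sort it recursively, obtaining x₁ < … < x_k. Call the other keys y₁, …, y_k.
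2. Build G(x, y), whose flow values have O(ω) bits, and list the end vertices of its maximal safe paths. Since m + K = O(k), this takes expected O(k) time.
3. The path ending at t_j starts at v_i, where x_i is the predecessor of y_j among x₀, …, x_k. Put y_j in bucket i.
4. Sort each bucket by insertion sort, and interleave the buckets with the x_i.

Two keys whose ranks differ by d share a bucket only if the d + 1 consecutive keys from one to the other all avoid the sample. This has probability at most 2^{−d−1}. The expected number of pairs sharing a bucket is thus at most N·Σ_{d≥1} 2^{−d−1} = N/2, so step 4 takes expected O(N) time.

The expected total time satisfies T(N) ≤ T(N/2) + O(N), which gives T(N) = O(N). ∎

**What remains open.** Both lower bounds use instances with K = Θ(m). They do not exclude an algorithm with running time O(m log m + K) for arbitrary real or word-size flow values.
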